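\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of uniqueness for the Schr\"odinger equation
in a cylinder from partial boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imanuvilov and Yamamoto considered Cauchy data for the Schr\"odinger
equation in a cylinder $\Omega\times(0,L)\subset\mathbb R^3$ when a part
$\Gamma_0\times[0,L]$ of the lateral boundary is inaccessible. They proved
that these data determine a complex-valued Lipschitz potential over the
complement of the convex hull of $\overline{\Gamma_0}$. We give a short
self-contained proof, which also covers bounded measurable potentials.
One Fourier series takes the place of the Carleman estimate, and one
recurrence between moments takes the place of the Radon transform and its
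support theorem.
\end{abstract}

We study the recovery of a potential in a cylinder when a part of the
lateral surface cannot be used for measurements. Let
$\Omega\subset\mathbb R^2$ be a bounded smooth domain, let $L>0$, and write
$x=(x',x_3)$ for the points of $Q=\Omega\times(0,L)$. Given an open set
$\widetilde\Gamma\subset\partial\Omega$, put
$\Gamma_0=\mathrm{Int}(\partial\Omega\setminus\widetilde\Gamma)$ and
$\Sigma_0=\Gamma_0\times[0,L]$.

For a complex-valued $q\in L^\infty(Q)$ set $L_q=\Delta+q$. The partial
Dirichlet-to-Neumann map is
$$
\Lambda_{q,\Sigma_0}:\ u|_{\partial Q}\longmapsto
\partial_\nu u|_{\partial Q\setminus\Sigma_0},\qquad
u\in H^1(Q),\quad L_qu=0\ \mbox{in }Q,\quad u|_{\Sigma_0}=0,
$$
and its domain $D(\Lambda_{q,\Sigma_0})$ consists of the traces of such
solutions. Zero is allowed to be a Dirichlet eigenvalue, in which case the
map is multivalued. As in \cite{IY}, the assumption
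\begin{equation}\label{hyp}
\Lambda_{q_1,\Sigma_0}=\Lambda_{q_2,\Sigma_0},\qquad
D(\Lambda_{q_1,\Sigma_0})\subset D(\Lambda_{q_2,\Sigma_0})
\end{equation}
is used in the following form: for every $u\in H^1(Q)$ with $L_{q_1}u=0$ and
$u|_{\Sigma_0}=0$ there is $w\in H^1(Q)$ such that
\begin{equation}\label{match}
L_{q_2}w=0\ \mbox{in }Q,\qquad w=u\ \mbox{on }\partial Q,\qquad
\partial_\nu w=\partial_\nu u\ \mbox{on }\partial Q\setminus\Sigma_0.
\end{equation}

Problems of this kind go back to Calder\'on \cite{C}. With data on the whole
boundary, uniqueness in dimension three and higher is due to Sylvester and
Uhlmann \cite{SU}. For partial data in these dimensions, Bukhgeim and Uhlmann
\cite{BU} and Kenig, Sj\"ostrand and Uhlmann \cite{KSjU} used Carleman
estimates, while Isakov \cite{I} treated a flat or spherical inaccessible
part by reflection. In the plane any open piece of the boundary suffices
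\cite{IUY}.

The cylinder was treated by Imanuvilov and Yamamoto \cite{IY} for Lipschitz
potentials. They solve eikonal and transport equations, apply the Carleman
estimate of \cite{BU}, concentrate the solutions on a line, and invoke a
support theorem for the exponential Radon transform. Independently, Kenig and
Salo \cite{KS} obtained results of the same type for continuous potentials,
in more general geometries and with smaller sets of data; a Euclidean
exposition is given in \cite{KS2}. Their proof rests on a Carleman estimate
with boundary terms, concentrating quasimodes, a reduction from the attenuated
to the ordinary ray transform, and a support theorem for the latter.

Our aim is to prove the theorem of \cite{IY} without these tools. We use plane
phases and take truncated monomials as amplitudes. The correction terms are
given by a Fourier series, and the boundary data then yield a family of
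moments of $q_1-q_2$ directly. Rotating the phase produces all the other
moments, and the Weierstrass approximation theorem ends the proof.

The ingredients have precedents. In Lemma \ref{solve}, the shift of the
frequencies by half a step is H\"ahner's device \cite{H}, and the expansion in
Dirichlet eigenfunctions of the cross-section was used on an infinite cylinder
by Kenig, Salo and Uhlmann \cite{KSaU}. The integral identity (\ref{orth}) is
standard, see \cite[Section 3]{KS2}. Generating moments by tilting a line is
the idea of Strichartz's proof of the support theorem \cite{St}; Dinny\'es and
\'Odor \cite{DO} applied it to the exponential Radon transform. Our
contribution is to combine these ideas so that no line integral has to be
formed. No result of these papers is assumed below.

For recent work on data from one boundary patch, see Uhlmann and Wang
\cite{UW} and the discussion in \cite{BLU}, and see the preprint \cite{O} for
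the case of smooth metrics.

Let $Ch(\overline{\Gamma_0})$ be the convex hull of $\overline{\Gamma_0}$,%
\footnote{In \cite{IY} this set is written as the union of the segments with
endpoints in $\overline{\Gamma_0}$, and the proof there uses that it is closed
and convex. We therefore read it as the convex hull, as does \cite{KS}. The two
descriptions agree when $\overline{\Gamma_0}$ is connected.}
and put
$$
\mathcal O=\Omega\setminus Ch(\overline{\Gamma_0}).
$$

\begin{theorem}\label{main}
Let $q_1,q_2\in L^\infty(Q)$ be complex-valued and satisfy (\ref{hyp}). Then
$q_1=q_2$ almost everywhere in $\mathcal O\times(0,L)$. In particular, if
$q_1$ and $q_2$ are Lipschitz, then $q_1=q_2$ on $\mathcal O\times[0,L]$.
\end{theorem}

When $\mathcal O=\Omega$ the conclusion is global.

\begin{corollary}
If $q_1,q_2\in L^\infty(Q)$ satisfy (\ref{hyp}) and $\Omega$ does not meet
$Ch(\overline{\Gamma_0})$, then $q_1=q_2$ almost everywhere in $Q$.
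\end{corollary}

Before the proof we establish one solvability result. Denote by $V_0$ the
space of functions in $H^1(Q)$ whose trace vanishes near
$\overline{\Sigma_0}$, and by $V$ its closure in $H^1(Q)$. Functions in $V$
vanish on $\Sigma_0$, and $V$ is preserved by multiplication by
$e^{\tau x_3}$.

\begin{lemma}\label{solve}
Let $q\in L^\infty(Q)$, and let $\tau$ be real with
$\pi|\tau|>L\|q\|_{L^\infty(Q)}$. For each $f\in L^2(Q)$ there is $r\in V$
such that
$$
e^{-\tau x_3}L_q(e^{\tau x_3}r)=f\ \mbox{in }Q,\qquad
\|r\|_{L^2(Q)}\le\frac{L}{\pi|\tau|}\|f\|_{L^2(Q)}.
$$
\end{lemma}

\noindent{\bf Proof.}
Let $\phi_n\in H^1_0(\Omega)$ be an orthonormal basis of $L^2(\Omega)$ with
$-\Delta_{x'}\phi_n=\lambda_n\phi_n$. The functions
$$
e_{n\mu}=L^{-1/2}\phi_n(x')e^{i\mu x_3},\qquad
\mu\in\frac{\pi}{L}(2\mathbb Z+1),
$$
form an orthonormal basis of $L^2(Q)$. They belong to $V$, since $\phi_n$ is an
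$H^1$-limit of functions in $C_0^\infty(\Omega)$. The operator
$P=e^{-\tau x_3}\Delta e^{\tau x_3}=\Delta+2\tau\partial_{x_3}+\tau^2$
satisfies
$$
Pe_{n\mu}=\sigma_{n\mu}e_{n\mu},\qquad
\sigma_{n\mu}=\tau^2-\lambda_n-\mu^2+2i\tau\mu,\qquad
|\sigma_{n\mu}|\ge2|\tau\mu|\ge\frac{2\pi|\tau|}{L}.
$$
Hence
$$
Gf=\sum_{n,\mu}\sigma_{n\mu}^{-1}(f,e_{n\mu})_{L^2(Q)}\,e_{n\mu}
$$
defines an operator on $L^2(Q)$ of norm at most $L/(2\pi|\tau|)$, and $PGf=f$
in the sense of distributions. The gradients $\nabla e_{n\mu}$ are mutually
orthogonal, and
$$
\|\nabla e_{n\mu}\|_{L^2(Q)}^2=\lambda_n+\mu^2\le\tau^2+|\sigma_{n\mu}|
\le C_\tau|\sigma_{n\mu}|^2.
$$
So the series converges in $H^1(Q)$, and $Gf\in V$. Finally $\|qG\|\le1/2$,
and $r=G(I+qG)^{-1}f$ solves $(P+q)r=f$ with the stated bound.
\hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
We first claim that
\begin{equation}\label{orth}
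\int_Q(q_1-q_2)u_1u_2\,dx=0\qquad
\mbox{if }u_1,u_2\in V,\quad L_{q_1}u_1=L_{q_2}u_2=0.
\end{equation}
Put $B_q(u,v)=\int_Q(\nabla u\cdot\nabla v-quv)\,dx$. When $L_qu=0$, this is
the pairing of $\partial_\nu u$ with $v|_{\partial Q}$. Take $w$ from
(\ref{match}) with $u=u_1$. The equality of the Neumann data gives
$B_{q_1}(u_1,v)=B_{q_2}(w,v)$ for $v\in V_0$, and by continuity for $v\in V$.
Therefore
$$
B_{q_1}(u_1,u_2)=B_{q_2}(w,u_2)=B_{q_2}(u_1,u_2),
$$
where the second equality holds because $w-u_1\in H^1_0(Q)$ and
$L_{q_2}u_2=0$. This is (\ref{orth}).

Now fix $y\in\mathcal O$. A line strictly separates $y$ from the compact convex
set $Ch(\overline{\Gamma_0})$. After a rigid motion of the $x'$-plane we thus
have $y_1>0$ and $\overline{\Gamma_0}\subset\{x_1<0\}$. It is enough to show
that $q_1=q_2$ almost everywhere in $Q\cap\{x_1>0\}$. Introduce the rotated
coordinates
$$
s=x_1\cos\theta+x_2\sin\theta,\qquad t=-x_1\sin\theta+x_2\cos\theta,
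$$
and write $z=x_3+it$ and $s_+=\max(s,0)$. By compactness there is $\delta>0$
such that $s<0$ on $\overline{\Gamma_0}$ whenever $|\theta|<\delta$. Only
these angles are considered from now on.

Let $A=s_+^jz^m$ with integers $j\ge3$ and $m\ge0$. The function $e^{\tau z}A$
is of class $C^2$ and vanishes near $\overline{\Sigma_0}$. It is holomorphic
in $z$, hence harmonic in $(t,x_3)$, so that
$$
e^{-\tau x_3}L_q(e^{\tau z}A)=e^{i\tau t}(\partial_s^2A+qA).
$$
The $L^2(Q)$ norm of the right-hand side does not depend on the real number
$\tau$. For large $|\tau|$, apply Lemma \ref{solve} with
$f=-e^{i\tau t}(\partial_s^2A+qA)$. Then
$$
u=e^{\tau z}A+e^{\tau x_3}r=e^{\tau z}(A+e^{-i\tau t}r)
$$
lies in $V$ and solves $L_qu=0$, and $\|r\|_{L^2(Q)}=O(1/|\tau|)$. In this way
we obtain solutions in $V$, for $q_1$ and $q_2$ respectively, of the form
$$
u_1=e^{\tau z}(s_+^jz^m+\rho_1),\qquad u_2=e^{-\tau z}(s_+^3+\rho_2),
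$$
where $\rho_1,\rho_2\to0$ in $L^2(Q)$ as $\tau\to+\infty$. Consequently
$u_1u_2\to s_+^{j+3}z^m$ in $L^1(Q)$. In terms of the moments
$$
M_{j,k,m}(\theta)=\int_Q(q_1-q_2)\,s_+^j\,t^kz^m\,dx,
$$
the identity (\ref{orth}) gives in the limit
\begin{equation}\label{start}
M_{j,0,m}(\theta)=0\qquad\mbox{for all }j\ge6,\ m\ge0,\ |\theta|<\delta.
\end{equation}

Next we vary $\theta$. Since $\partial_\theta s=t$, $\partial_\theta t=-s$ and
$\partial_\theta z=-is$, differentiating $M_{j+1,k,m}$ under the integral sign
yields
\begin{equation}\label{rec}
(j+1)M_{j,k+1,m}=\frac{d}{d\theta}M_{j+1,k,m}
+kM_{j+2,k-1,m}+imM_{j+2,k,m-1},
\end{equation}
where terms with a negative index are omitted. Every moment on the right has
first index greater than $j$ and middle index at most $k$. Induction on $k$,
starting from (\ref{start}), shows that $M_{j,k,m}$ vanishes on
$(-\delta,\delta)$ for all $j\ge6$ and $k,m\ge0$.

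Set $\theta=0$. Then
$$
\int_Q(q_1-q_2)\,(x_1)_+^6\;x_1^l\,x_2^k\,(x_3+ix_2)^m\,dx=0
\qquad\mbox{for all }l,k,m\ge0.
$$
The products $x_1^lx_2^k(x_3+ix_2)^m$ span all polynomials in $x$, and these
are dense in $L^2(Q)$ by the Weierstrass theorem. Hence
$(q_1-q_2)(x_1)_+^6=0$ almost everywhere in $Q$, as required.
\hfill$\blacksquare$

\medskip
\noindent{\bf Remark.}
In \cite{IY} the condition $u|_{\Sigma_0}=0$ is also written as
$\mathrm{supp}\,(u|_{\partial Q})\subset\partial Q\setminus\Sigma_0$. Taken
literally, this asks in addition that $u$ vanish on the top and bottom faces
near the edges $\Gamma_0\times\{0,L\}$. The theorem holds under this reading
too. Indeed, suppose that (\ref{match}) is known only for solutions
$u\in V_0$. To recover (\ref{orth}), it suffices to approximate in $H^1(Q)$ an
arbitrary solution $u_1\in V$ by solutions in $V_0$.

The operator $L_{q_1}:H^1_0(Q)\to H^{-1}(Q)$ is Fredholm, and
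$H^1_0(Q)\subset V_0$. So there is a finite-dimensional space $E\subset V_0$
such that $W=H^1_0(Q)+E$ satisfies $L_{q_1}W=L_{q_1}V_0$, and both $W$ and
$L_{q_1}W$ are closed. Choose $v_n\in V_0$ with $v_n\to u_1$. Then
$L_{q_1}v_n\to0$ in $H^{-1}(Q)$, and the open mapping theorem provides
$w_n\in W$ with $L_{q_1}w_n=L_{q_1}v_n$ and $w_n\to0$. The solutions
$v_n-w_n\in V_0$ converge to $u_1$.

\end{document}
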